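# A SHORT PROOF OF THE FAST LEARNING RATES FOR PLUG-IN CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

Audibert and Tsybakov showed that, under the margin assumption, the local polynomial plug-in classifier has excess risk of order $n^{-\beta(1+\alpha)/(2\beta+d)}$, and that this rate is minimax when $\alpha\beta\le d$. We give a short, self-contained proof for the same classifier and all $\alpha,\beta,d$. Reading the least squares solution as a null vector of an augmented moment matrix gives an error bound that holds for every sample. One Chernoff bound and Fubini's theorem then yield the rate, with no matrix inversion, no exceptional event for the design and no peeling. We also prove the lower bound directly, and show by examples that each of the two original statements needs a further hypothesis.

**1. Introduction.** Let $(X,Y)$ have distribution $P$ on $\mathbf R^d\times\{0,1\}$, with marginal $P_X$ and regression function $\eta(x)=P(Y=1\mid X=x)$. The misclassification probability $R(f)=P(Y\ne f(X))$ is smallest for $f^*=\mathbb 1_{\{\eta\ge1/2\}}$. A classifier $\hat f_n$, built from $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, has excess risk (cf. [8])

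$$\mathcal E(\hat f_n)=\mathbf ER(\hat f_n)-R(f^*)=\int|2\eta(x)-1|\,\mathbf P\big(\hat f_n(x)\ne f^*(x)\big)\,P_X(dx).\tag{1.1}$$

It is a *plug-in* classifier if $\hat f_n=\mathbb 1_{\{\hat\eta_n\ge1/2\}}$ for an estimator $\hat\eta_n$ of $\eta$. Its accuracy depends on how much mass lies near the level $\eta=1/2$, which is controlled by the following condition, originating in [11].

ASSUMPTION (MA). For some $C_0>0$ and $\alpha\ge0$,

$$P_X(0<|\eta(X)-1/2|\le t)\le C_0t^\alpha\qquad\forall\,t>0.$$

Suppose also that $\eta$ is $\beta$-Hölder and that $X$ has a density bounded above and below on a regular support. The main result of Audibert and Tsybakov [2, Theorems 3.2, 3.3 and 3.5] is that a local polynomial plug-in classifier then satisfies

$$\mathcal E(\hat f_n)\le Cn^{-\beta(1+\alpha)/(2\beta+d)},\tag{1.2}$$

and that no classifier has a better uniform rate when $\alpha\beta\le d$. The rate (1.2) is faster than $n^{-1/2}$ if $\alpha\beta>d/2$, and faster than $n^{-1}$ if $(\alpha-1)\beta>d$.

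For $\beta\le1$ one can use local averaging rules, whose analysis needs no linear algebra; see Kohler and Krzyżak [10] and Chaudhuri and Dasgupta [4]. Weighted nearest neighbor rules exploit higher smoothness, but the results of Samworth [13] and Okuno and Shimodaira [12] require a smooth density of $X$.

The general case is proved in [2] as follows. Bernstein's inequality shows that the empirical Gram matrix is well conditioned outside an exceptional event. Off this event the matrix is inverted, and the error is expanded using polynomial reproduction. Two more applications of Bernstein's inequality handle the noise and the Taylor remainder, and a dyadic peeling gives (1.2). Treating the Gram matrix first is also the usual route elsewhere in random design least squares; see, for example, [5, 6]. The closest recent result that we know is due to Holzmann and Meister [9]. For a local polynomial estimator of a density ratio, they obtain a deviation bound consisting of three exponential terms.

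We proceed differently. The normal equations say that the coefficient error, with a $1$ appended, is a null vector of an empirical matrix $\bar T$. The expectation of $\bar T$ is within $O(h^\beta)$ of a matrix $(B\mid0)$, where $h$ is the bandwidth and $B$ is positive definite. Comparing the null vectors of the two matrices gives

$$|\hat\eta_n(x)-\eta(x)|\le C\,\|\bar T-(B\mid0)\|\qquad\textit{for every sample}.\tag{1.3}$$

The design, the noise and the Taylor remainder now all sit in one average of independent matrices, and a single Chernoff bound applies to its entries. Fubini's theorem then gives (1.2), with an explicit constant in place of the peeling.

The estimator, the reduction to a pointwise exponential inequality, and the use of bumps surrounded by empty shells in the lower bound all come from [2]. The comparison behind (1.3) is an elementary case of the $\sin\theta$ argument of Davis and Kahan [7] and Wedin [15]. The lower bound follows Assouad's method [1] with a standard $\chi^2$ estimate (cf. [14], Chapter 2). What we add is the use of (1.3) to remove the separate treatment of the design, together with a verification of the lower bound for prescribed class parameters, which is omitted in [2]. No result of these papers is used in the proofs.

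Two corrections to the statements in [2] are necessary. The upper bound needs a moment condition on the kernel, which holds for all bounded, compactly supported kernels and for the Gaussian kernel. At the endpoint $\alpha\beta=d$, the lower bound needs $C_0$ to be large enough. Section 5.3 shows that the statements are false without these conditions. We do not treat the separate results of [2, Section 4] on densities that are not bounded below.

**2. Notation and definitions.** We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\mathcal B(x,r)$ for a closed ball, $\lambda$ for Lebesgue measure, and $v_d=\lambda[\mathcal B(0,1)]$. The letter $C$ denotes positive constants that may change between occurrences.

Fix $\beta,L>0$, and let $\ell$ be the largest integer strictly smaller than $\beta$. The Hölder class $\Sigma(\beta,L)$ consists of the functions $g\in C^\ell(\mathbf R^d)$ such that

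$$|g(y)-g_x(y)|\le L\|y-x\|^\beta\qquad\forall\,x,y\in\mathbf R^d,$$

where $g_x$ is the Taylor polynomial of $g$ of degree $\ell$ at $x$. A set $A$ is *$(c_0,r_0)$-regular* if

$$\lambda[A\cap\mathcal B(x,r)]\ge c_0\lambda[\mathcal B(x,r)]\qquad\forall\,x\in A,\ 0<r\le r_0.$$

DEFINITION 2.1. Fix $c_0,r_0>0$, $0<\mu_{\min}<\mu_{\max}$ and a compact set $\mathcal C\subset\mathbf R^d$. The *strong density assumption* holds if $P_X$ has a compact $(c_0,r_0)$-regular support $A\subset\mathcal C$ and a density $\mu$ with $\mu_{\min}\le\mu\le\mu_{\max}$ on $A$. The class $\mathcal P_\Sigma$ consists of all $P$ that satisfy this assumption and (MA), and have $\eta\in\Sigma(\beta,L)$.

Let $\psi(u)=(u^s)_{|s|\le\ell}\in\mathbf R^M$ be the vector of monomials of degree at most $\ell$. Given a kernel $K\ge0$, a bandwidth $h>0$ and a point $x$, put

$$U_i=\frac{X_i-x}h,\qquad\bar B=\frac1{nh^d}\sum_{i=1}^nK(U_i)\psi(U_i)\psi(U_i)^T.$$

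DEFINITION 2.2. If the smallest eigenvalue of $\bar B$ exceeds $1/\log n$, let $\hat\theta$ minimize

$$\sum_{i=1}^n\big[Y_i-\theta^T\psi(U_i)\big]^2K(U_i)$$

over $\theta\in\mathbf R^M$, and let $\hat\eta_n^*(x)$ be the point of $[0,1]$ nearest to the constant coefficient $\hat\theta_0$. Otherwise let $\hat\eta^*_n(x)=0$. Set $\hat f_n^*=\mathbb 1_{\{\hat\eta^*_n\ge1/2\}}$.

These are the estimator and the classifier of [2]. We assume throughout that

$$K(u)\ge c\,\mathbb 1_{\{\|u\|\le c\}}\quad\text{for some }c>0,\tag{2.1}$$

$$G(u)=(1+\|u\|)^{\ell+\beta}K(u)\quad\text{is bounded and integrable}.\tag{2.2}$$

**3. Fast rates and their optimality.** We begin with the passage from pointwise deviations to excess risk.

LEMMA 3.1. *Let (MA) hold. Suppose that, for $P_X$-almost all $x$ and all $\delta>0$,*

$$\mathbf P(|\hat\eta_n(x)-\eta(x)|\ge\delta)\le C_1e^{-a\delta^2},$$

*where $a>0$. Then $\hat f_n=\mathbb 1_{\{\hat\eta_n\ge1/2\}}$ satisfies*

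$$\mathcal E(\hat f_n)\le2C_0C_1\,\Gamma\Big(\frac{3+\alpha}2\Big)\,a^{-(1+\alpha)/2}.$$

PROOF. Put $\Delta(x)=|\eta(x)-1/2|$. Let $\xi\ge0$ be independent of $X$, with $\mathbf P(\xi\ge\delta)=e^{-a\delta^2}$. If $\hat f_n(x)\ne f^*(x)$, then $|\hat\eta_n(x)-\eta(x)|\ge\Delta(x)$. For $\Delta(x)>0$ this has probability at most $C_1\mathbf P(\xi\ge\Delta(x))$. By (1.1), Fubini's theorem and (MA) applied with $t=\xi$,

$$\mathcal E(\hat f_n)\le2C_1\mathbf E\big[\Delta(X)\mathbb 1_{\{0<\Delta(X)\le\xi\}}\big]\le2C_0C_1\mathbf E\,\xi^{1+\alpha}.$$

The last moment has the stated value because $a\xi^2$ is standard exponential. $\square$

THEOREM 3.2. *There are constants $C_1,C_2,C_3>0$, depending only on $\beta,d,L,c_0,r_0,\mu_{\min},\mu_{\max}$ and $K$, with the following property. Let $\eta\in\Sigma(\beta,L)$ and let the strong density assumption hold. Then, for all $x\in A$, $n\ge1$, $0<h\le r_0/c$ and $\delta>C_3h^\beta$,*

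$$\mathbf P(|\hat\eta_n^*(x)-\eta(x)|\ge\delta)\le C_1\exp(-C_2nh^d\delta^2).\tag{3.1}$$

*For $h=n^{-1/(2\beta+d)}$, inequality (3.1) holds for all $x\in A$, $n\ge1$ and $\delta>0$.*

See Section 5.1 for the proof. Applying Lemma 3.1 with $a=C_2n^{2\beta/(2\beta+d)}$ gives the main result.

THEOREM 3.3. *With $h=n^{-1/(2\beta+d)}$, for every $n\ge1$,*

$$\sup_{P\in\mathcal P_\Sigma}\mathcal E(\hat f_n^*)\le Cn^{-\beta(1+\alpha)/(2\beta+d)},$$

*where $C$ depends only on $\alpha,C_0,C_1$ and $C_2$.*

REMARK 3.1. Condition (2.1) is (3.3) of [2], and the boundedness of $G$ follows from (3.6) there. We do not use conditions (3.4) and (3.5) of [2]. The integrability of $G$ is not assumed in [2], but it is what the estimate of $|\mathbf ET_i^{(s,2)}|$ in Section 6.1 of that paper needs: that estimate is written with $K^2$ where $K$ should stand.

If only (3.3)–(3.6) of [2] are assumed, then $G$ is bounded and square integrable. The proof below still gives (3.1), for

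$$\delta>C_3h^\beta\int_{\|u\|\le\operatorname{diam}(\mathcal C)/h}G(u)\,du.$$

By Section 5.3, the integral cannot in general be replaced by a constant.

REMARK 3.2. If $P_X(0<|\eta(X)-1/2|\le t_0)=0$ for some $t_0>0$, take a small fixed $h$ and $\delta=t_0$ in (3.1). Then (1.1) shows that the excess risk is exponentially small in $n$, as in [2, Proposition 3.7].

A lower bound needs some compatibility between the parameters, since $\mathcal P_\Sigma$ may otherwise be empty. We use the following nondegeneracy condition.

ASSUMPTION (ND). Some density $\mu_0$ satisfies the strong density assumption with $c_0$ replaced by some $c_0'>c_0$ and $\mu_{\max}$ replaced by some $\mu'_{\max}<\mu_{\max}$. Its support $A_0$ has an interior point.

For instance, the uniform density on $[0,1]^d$ qualifies if $[0,1]^d\subset\mathcal C$, $\mu_{\min}\le1<\mu_{\max}$ and $c_0$ is small. This covers the situation worked out in [2].

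THEOREM 3.4. *Let $\alpha\beta\le d$ and let (ND) hold. If $\alpha\beta=d$, assume also that $C_0$ is large enough in terms of the other parameters. Then there is $C>0$ such that, for every $n\ge1$ and every classifier $\hat f_n$,*

$$\sup_{P\in\mathcal P_\Sigma}\mathcal E(\hat f_n)\ge Cn^{-\beta(1+\alpha)/(2\beta+d)}.$$

See Section 5.2 for the proof.

**4. Two deterministic lemmas.** The first lemma is the source of (1.3).

LEMMA 4.1. *Let $B$ be an $M\times M$ matrix with $\|Bv\|\ge\nu\|v\|$ for all $v$, where $\nu>0$. Let $T$ be any $M\times(M+1)$ matrix, and put $\rho=\|T-(B\mid0)\|$.*

(i) *If $T\binom v1=0$, then $\min(1,\|v\|)\le2\rho/\nu$.*

(ii) *If $\|T\binom v0\|\le\nu/2$ for a unit vector $v$, then $1\le2\rho/\nu$.*

PROOF. For all $v\in\mathbf R^M$ and $s\in\mathbf R$,

$$\nu\|v\|\le\|Bv\|\le\big\|T\tbinom vs\big\|+\rho\,(\|v\|+|s|).$$

For (i), take $s=1$ and divide by $\max(1,\|v\|)$. For (ii), take $s=0$. $\square$

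The second lemma is a qualitative form of the Remez-type inequality of Brudnyi and Ganzburg [3]. It is also needed in [2, (6.2)], where its proof is only indicated.

LEMMA 4.2. *For every $a>0$ there is $\gamma=\gamma(a,c,d,\ell)>0$ such that*

$$\int_S\big(v^T\psi(u)\big)^2du\ge\gamma\|v\|^2$$

*for all $v\in\mathbf R^M$ and all measurable $S\subset\mathcal B(0,c)$ with $\lambda[S]\ge a$.*

PROOF. The functions $F_k(v)=\int_{\mathcal B(0,c)}e^{-k(v^T\psi(u))^2}du$ are continuous on the unit sphere. They decrease to $0$ as $k\to\infty$, since a nonzero polynomial vanishes only on a null set. By Dini's theorem, $F_k\le a/2$ on the sphere for some $k\geq 1$. As $z\ge1-e^{-z}$, every unit vector $v$ satisfies

$$k\int_S\big(v^T\psi(u)\big)^2du\ge\lambda[S]-F_k(v)\ge a/2.\qquad\square$$

**5. Proofs.**

5.1. *Proof of Theorem* 3.2. Fix $x\in A$ and $0<h\le r_0/c$. Both $\hat\eta^*_n(x)$ and $\eta(x)$ lie in $[0,1]$, so we may assume that $\delta\le1$.

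Put $B=\mathbf E\bar B$ and $S=\{u:\|u\|\le c,\ x+hu\in A\}$. Regularity gives $\lambda[S]\ge c_0v_dc^d$. By (2.1) and Lemma 4.2,

$$v^TBv\ge c\mu_{\min}\int_S\big(v^T\psi(u)\big)^2du\ge\nu\|v\|^2\tag{5.1}$$

for a constant $\nu\in(0,1]$. We may assume that $1/\log n\le\nu/2$. For the finitely many other $n$, the quantity $nh^d\delta^2$ is bounded, and (3.1) holds with a large $C_1$.

*The error bound.* Let $\theta$ be the coefficient vector of the polynomial $u\mapsto\eta_x(x+hu)$. Then $\theta_0=\eta(x)$ and $\theta^T\psi(U_i)=\eta_x(X_i)$. Define the $M\times(M+1)$ matrices

$$T_i=K(U_i)\,\psi(U_i)\,\big(\psi(U_i)^T,\ \eta_x(X_i)-Y_i\big),\qquad\bar T=\frac1{nh^d}\sum_{i=1}^nT_i.$$

The first $M$ columns of $\bar T$ form $\bar B$, and the normal equations read $\bar T\binom{\hat\theta-\theta}1=0$. We claim that, for every sample,

$$|\hat\eta_n^*(x)-\eta(x)|\le\frac2\nu\,\|\bar T-(B\mid0)\|.\tag{5.2}$$

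In the first case of Definition 2.2, the left side is at most $\min(1,\|\hat\theta-\theta\|)$, and Lemma 4.1(i) applies. In the second case the left side is at most $1$, and Lemma 4.1(ii) applies to an eigenvector of $\bar B$ for its smallest eigenvalue.

*The Chernoff bound.* Let $\zeta_i$ be the entry of $T_i$ in any fixed position. We have

$$|\eta_x(X_i)-\eta(X_i)|\le Lh^\beta\|U_i\|^\beta,\qquad|\eta(X_i)-Y_i|\le1,\qquad2\ell\le\ell+\beta,$$

so $|\zeta_i|\le CG(U_i)$. In the last column, $\mathbf E(Y_i\mid X_i)=\eta(X_i)$ also gives $|\mathbf E\zeta_i|\le Lh^\beta\mathbf EG(U_i)$. The density of $U_i$ is at most $\mu_{\max}h^d$. Hence, by (2.2), there is a constant $\kappa$ such that

$$|\zeta_i|\le\kappa,\qquad\mathbf E\zeta_i^2\le\kappa h^d,\qquad\text{and, in the last column,}\quad|\mathbf E\zeta_i|\le\kappa h^{d+\beta}.\tag{5.3}$$

Since $e^z\le1+z+z^2$ for $|z|\le1$, it follows that $\mathbf Ee^{t(\zeta_i-\mathbf E\zeta_i)}\le e^{\kappa h^dt^2}$ for $|t|\le1/\kappa$. For $0<\varepsilon\le1$, Markov's inequality with $t=\pm\varepsilon/(2\kappa)$ gives

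$$\mathbf P\Big(\Big|\frac1{nh^d}\sum_{i=1}^n(\zeta_i-\mathbf E\zeta_i)\Big|\ge\varepsilon\Big)\le2\exp\Big(-\frac{nh^d\varepsilon^2}{4\kappa}\Big).\tag{5.4}$$

*Conclusion.* Take $\varepsilon=\nu\delta/(4M+4)$ and $C_3=(4M+4)\kappa/\nu$, so that $\delta>C_3h^\beta$ means $\kappa h^\beta<\varepsilon$. Suppose that every entry of $\bar T$ differs from its mean by less than $\varepsilon$. By (5.3), every entry of $\bar T-(B\mid0)$ is then smaller than $2\varepsilon$ in absolute value. Thus

$$\|\bar T-(B\mid0)\|<2(M+1)\varepsilon=\nu\delta/2,$$

and (5.2) gives $|\hat\eta_n^*(x)-\eta(x)|<\delta$. Summing (5.4) over the $M(M+1)$ entries proves (3.1).

If $h=n^{-1/(2\beta+d)}$, then $nh^d\delta^2=h^{-2\beta}\delta^2$. This is bounded in the remaining cases $\delta\le C_3h^\beta$ and $h>r_0/c$, so enlarging $C_1$ covers them. $\square$

5.2. *Proof of Theorem* 3.4. A classifier may ignore observations, so the minimax risk is nonincreasing in $n$, and it suffices to consider large $n$. Put $h=n^{-1/(2\beta+d)}$.

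*The marginal.* Choose distinct points $z_1,\dots,z_m\in6h\mathbf Z^d$ with $\mathcal B(z_j,3h)\subset A_0$. By (ND), this is possible for any $m\le\gamma_0h^{-d}$, where $\gamma_0>0$ is a constant. For $0<\varepsilon\le1/4$, set

$$D_j=\mathcal B(z_j,h),\qquad S_j=\{y:h<\|y-z_j\|<(1+\varepsilon)h\},\qquad A=A_0\setminus\bigcup_jS_j.$$

Let $P_X$ be the law with density $\mu_0$, conditioned on the compact set $A$. The removed mass is at most $C\varepsilon$, so for small $\varepsilon$ the new density lies in $[\mu_{\min},\mu_{\max}]$ on $A$.

To check regularity, let $x\in A$ and $0<r\le r_0$. We show that $A$ fills a proportion at least $c_0'-C\sqrt\varepsilon$ of $\mathcal B(x,r)$, with $C$ depending only on $d$. This is clear if the ball meets no shell $S_j$. Otherwise there are two cases.

Suppose that $r\ge\sqrt\varepsilon h$. The ball meets at most $C\max(r,h)^dh^{-d}$ shells. Integrating over spheres, it meets each in volume at most $C\varepsilon h\min(r,h)^{d-1}$. The total volume removed from the ball is therefore at most

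$$C\varepsilon h\,r^d/\min(r,h)\le C\sqrt\varepsilon\,r^d.$$

Suppose that $r<\sqrt\varepsilon h$ and the ball meets $S_j$. Then it lies in $\mathcal B(z_j,3h)$, it meets no other shell, and $\|x-z_j\|\ge h/2$. Let $e$ be the unit vector in the direction $x-z_j$, and let $\|w\|\le r$. If $x\notin D_j$, then $x+w\in A$ whenever $w^Te\ge0$. If $x\in D_j$, then $x+w\in A$ whenever $w^Te\le-\sqrt\varepsilon r$, because

$$\|x+w-z_j\|^2\le h^2-\sqrt\varepsilon hr+r^2\le h^2.$$

So the proportion is at least $1/2-C\sqrt\varepsilon$. This suffices, since the compact set $A_0$ has a supporting hyperplane and hence $c_0'\le1/2$.

We now fix $\varepsilon$, independently of $n$ and $m$, so that $P_X$ satisfies the strong density assumption.

*The regression functions.* Let $\phi:\mathbf R^d\to[0,1]$ be smooth, equal to $1$ for $\|u\|\le1$ and to $0$ for $\|u\|\ge1+\varepsilon$. For $\sigma\in\{-1,1\}^m$, let $P_\sigma$ have marginal $P_X$ and regression function

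$$\eta_\sigma(y)=\frac12+\delta\,g(y/h),\qquad g(u)=\sum_{j=1}^m\sigma_j\phi(u-z_j/h),\qquad\delta=\kappa h^\beta.$$

The bumps have disjoint supports, so the derivatives of $g$ up to order $\ell+1$ are bounded independently of $\sigma$, $m$ and $h$. Hence

$$|g(u')-g_u(u')|\le C\min\big(\|u'-u\|^{\ell+1},\|u'-u\|^\ell\big)\le C\|u'-u\|^\beta,$$

where the exponent $\ell+1$ is used for $\|u'-u\|\le1$ and the exponent $\ell$ otherwise. Thus $\eta_\sigma\in\Sigma(\beta,L)$ for a small constant $\kappa\le1/4$.

On $A$, the function $|\eta_\sigma-1/2|$ equals $\delta$ on $D=\bigcup_jD_j$ and vanishes elsewhere. So (MA) holds as soon as

$$\mu_{\max}v_d\,mh^d\le C_0\kappa^\alpha h^{\alpha\beta}.\tag{5.5}$$

Take $m=\lceil\gamma h^{\alpha\beta-d}\rceil$ with $0<\gamma\le\min(1,\gamma_0/2)$. If $\alpha\beta<d$, then (5.5) holds for small $\gamma$ and large $n$. If $\alpha\beta=d$, then $m=1$, and (5.5) holds for $C_0\ge\mu_{\max}v_d\kappa^{-\alpha}$. In both cases every $P_\sigma$ belongs to $\mathcal P_\Sigma$.

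*The risk.* Fix $x\in D_j$, and let $\sigma$ and $\sigma'$ differ only in coordinate $j$. Then

$$\int\Big(\frac{dP_{\sigma'}}{dP_\sigma}\Big)^2dP_\sigma=1+P_X(D_j)\frac{4\delta^2}{1/4-\delta^2}\le1+\frac{C'}n$$

for a constant $C'$. For the $n$-fold products, the corresponding integral is at most $e^{C'}$.

Let $p_\sigma(x)$ be the probability under $P_\sigma^{\otimes n}$ that $\hat f_n(x)$ differs from the Bayes label. The Bayes labels at $x$ are opposite under $\sigma$ and $\sigma'$, so the Cauchy–Schwarz inequality gives

$$\big(1-p_{\sigma'}(x)\big)^2\le e^{C'}p_\sigma(x).$$

Thus either $p_{\sigma'}(x)\ge1/2$ or $p_\sigma(x)\ge e^{-C'}/4$. Pairing the sign vectors in this way shows that the average of $p_\sigma(x)$ over $\sigma$ is at least $e^{-C'}/8$. By (1.1), the average excess risk is at least

$$\tfrac14e^{-C'}\delta\,P_X(D)\ge\tfrac14e^{-C'}\kappa\gamma\,\mu_{\min}v_d\,h^{\beta(1+\alpha)}.\qquad\square$$

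5.3. *Two counterexamples.* These are not used in the proofs above.

*The kernel.* Let $d=4$, $\beta=L=C_0=1$ and $\alpha=0$, so that $\ell=0$ and $h=n^{-1/6}$. The kernel $K(u)=b(1+\|u\|)^{-9/2}$, with $b$ the normalizing constant, satisfies (3.3)–(3.6) of [2]. Let $X$ be uniform on $[0,1]^4$, and let

$$\eta(y)=\tfrac12-\gamma\sqrt h+(y_1-\tfrac12)_+,\qquad\gamma=3^{-9/2}b/16.$$

For large $n$, this distribution lies in every such class $\mathcal P_\Sigma$ that admits the uniform marginal.

Fix $x\in[0,1]^4$ with $x_1\le1/2$, and put $W=(nh^4)^{-1}\sum_iK(U_i)(Y_i-1/2)$. Then $\hat\theta_0=1/2+W/\bar B$. Since $K(U_i)\ge b(h/3)^{9/2}$ and $(y_1-1/2)_+$ has integral $1/8$ over the cube,

$$\mathbf EW\ge-\gamma\sqrt h+h^{-4}\,b(h/3)^{9/2}/8=\gamma\sqrt h.$$

Also $\mathbf E\bar B\ge\nu$ by (5.1), and both $W$ and $\bar B$ have variance $O(h^2)$. By Chebyshev's inequality, $\hat f_n^*(x)=1$ with probability $1-O(h)$, uniformly in these $x$. But $\eta(x)=1/2-\gamma\sqrt h$. Hence

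$$\mathcal E(\hat f_n^*)\ge(1-o(1))\,\gamma\,n^{-1/12},$$

whereas the claimed rate is $n^{-1/6}$.

*The endpoint.* Let $\beta\le1$, $\alpha\beta=d$ and $t_0=2Lr_0^\beta$. Suppose that some $P\in\mathcal P_\Sigma$ has a point $x\in A$ with $t=|\eta(x)-1/2|\in(0,t_0]$. On the ball of radius $(t/2L)^{1/\beta}\le r_0$ around $x$, we have $t/2\le|\eta-1/2|\le3t/2$. Regularity and (MA) then give

$$c_0\mu_{\min}v_d\,(t/2L)^\alpha\le C_0(3t/2)^\alpha.$$

So if $C_0<c_0\mu_{\min}v_d(3L)^{-\alpha}$, no such point exists. By Remark 3.2, the minimax risk is then exponentially small, and the lower bound fails.

## REFERENCES

[1] ASSOUAD, P. (1983). Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.* **296** 1021–1024.

[2] AUDIBERT, J.-Y. and TSYBAKOV, A. B. (2007). Fast learning rates for plug-in classifiers. *Ann. Statist.* **35** 608–633.

[3] BRUDNYI, YU. A. and GANZBURG, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Math. USSR Izv.* **7** 345–356.

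[4] CHAUDHURI, K. and DASGUPTA, S. (2014). Rates of convergence for nearest neighbor classification. In *Advances in Neural Information Processing Systems* **27**. arXiv:1407.0067.

[5] CHING, M., POPESCU, I., SMITH, N., MA, T., UNDERWOOD, W. G. and SAMWORTH, R. J. (2026). Efficient and minimax optimal in-context nonparametric regression with transformers. arXiv:2601.15014.

[6] COHEN, A., DAVENPORT, M. A. and LEVIATAN, D. (2013). On the stability and accuracy of least squares approximations. *Found. Comput. Math.* **13** 819–834.

[7] DAVIS, C. and KAHAN, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* **7** 1–46.

[8] DEVROYE, L., GYÖRFI, L. and LUGOSI, G. (1996). *A Probabilistic Theory of Pattern Recognition.* Springer, New York.

[9] HOLZMANN, H. and MEISTER, A. (2026). Local polynomial density ratio estimation. arXiv:2609.38412.

[10] KOHLER, M. and KRZYŻAK, A. (2007). On the rate of convergence of local averaging plug-in classification rules under a margin condition. *IEEE Trans. Inform. Theory* **53** 1735–1742.

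[11] MAMMEN, E. and TSYBAKOV, A. B. (1999). Smooth discrimination analysis. *Ann. Statist.* **27** 1808–1829.

[12] OKUNO, A. and SHIMODAIRA, H. (2020). Extrapolation towards imaginary 0-nearest neighbour and its improved convergence rate. In *Advances in Neural Information Processing Systems* **33**. arXiv:2002.03054.

[13] SAMWORTH, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.

[14] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

[15] WEDIN, P.-Å. (1972). Perturbation bounds in connection with singular value decomposition. *BIT* **12** 99–111.
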